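\documentclass[aps,prd,reprint,amsmath,amssymb,eqsecnum,nofootinbib,floatfix]{revtex4-1}
\usepackage{bm}
\DeclareMathOperator{\Order}{\mathcal{O}}
\DeclareMathOperator{\FP}{FP}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\allowdisplaybreaks

\begin{document}

\title{Spin effects on neutron star dynamical tides in full general relativity:\\
exact linear-in-spin response and Coriolis coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The spin of a neutron star displaces its tidal resonances and thereby changes
the gravitational waves from a binary inspiral. Waveform models describe this
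with a Coriolis term taken over from Newtonian theory and a fitted coefficient,
while fully relativistic calculations of the dynamical tidal response have been
limited to nonrotating stars. We derive the gravitoelectric response at linear
order in spin from the Einstein-Euler action, for a perfect fluid with any
equation of state, any multipole order $\ell\geq2$, and without expanding in
compactness or frequency. The spin terms in the gauge-invariant scattering phase
and in the quasi-normal mode frequencies are explicit integrals over the
perturbation of the \emph{nonrotating} star. This determines the Coriolis
coupling without the Cowling approximation. For a homogeneous star we evaluate
the quadrupolar coupling through second post-Newtonian order, and we show that a
second spin-tidal interaction is required at first post-Newtonian order. We also
obtain an approximate relation between the coupling and the $f$-mode frequency
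that has no fitted parameters. It reproduces published relativistic results for
quadrupolar modes of polytropes to $0.4$--$3.4\%$, compared to $7$--$30\%$ for
the constant value proposed with the original model.
\end{abstract}

\maketitle

\section{Introduction}

Tidal deformations make the gravitational waves (GWs) from neutron star (NS)
binaries sensitive to matter at supranuclear
densities~\cite{Flanagan:2007ix,GW170817}. Late in the inspiral, the tidal field
varies on a timescale close to the period of the fundamental ($f$-) mode, and the
deformation becomes dynamical~\cite{Lai:1993di,Steinhoff:2016rfi}. Rotation
matters in this regime because it moves the resonance, to lower frequencies if
the spin is anti-aligned with the
orbit~\cite{Ho:1998hq,Ma:2020rak,Yu:2024uxt}. Inferring the equation of state from
such signals therefore calls for the tidal response of a star that is both
relativistic and rotating.

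Steinhoff, Hinderer, Dietrich, and Foucart~\cite{SHDF} accounted for the spin
by one Coriolis term in a worldline effective action. For a star with angular
velocity $\Omega$ and moment of inertia $I$, their response function is
\begin{equation}\label{eq:SHDF}
 F_m(\omega)=\frac{\lambda_0\omega_0^2}{\omega_0^2-(\omega-m\kappa\Omega)^2},
 \qquad \kappa=-I\,\bar C_{SQ},
\end{equation}
where $\lambda_0$ is the tidal deformability, $\omega_0$ the nonspinning $f$-mode
frequency, $m$ the azimuthal number, and $\bar C_{SQ}$ the spin-tidal coupling.
The form of the action was adopted from Newtonian theory. The coefficient was
estimated from fits to mode frequencies in the Cowling
approximation~\cite{Doneva:2013zqa}, giving $\kappa\approx3/4$ for the quadrupole
and $5/6$ for the octupole, and a slow-rotation calculation with a dynamical
metric was left open. The current \texttt{SEOBNRv5THM}
model~\cite{Haberland:2025luz} keeps this description and also relies on fitted
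frequency shifts.

Much has since been learned about the response of \emph{nonrotating} stars in
general relativity, building on Ref.~\cite{Chakrabarti:2013lua}. It has been
obtained from matched asymptotic
expansions~\cite{Pitre:2023xsr,Hegade:2024agt,Hegade:2025qwj} and from matching
to effective field theory~\cite{Apostolidis,SGA,Saketh,Gao}, with the GW
scattering phase serving as the gauge-invariant input in
Refs.~\cite{SGA,Saketh}. For rotating stars, the dynamical response is known in
Newtonian gravity~\cite{Pnigouras:2022zpx}, and the relativistic gravitoelectric
response is known for stationary tides~\cite{Landry:2015zfa,Pani:2015nua}. The
free oscillations of rotating relativistic stars have been computed numerically
at post-Newtonian (PN) order~\cite{Cutler:1992}, for slow
rotation~\cite{Kojima:1992,Kojima:1993}, and for rapid
rotation~\cite{Kruger:2019zuz,Higherm}. Closest to the present work is
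Ref.~\cite{YK} by Yoshida and Kojima, which generalized Ledoux's integral for the
rotational splitting~\cite{Ledoux} to relativistic stars but discarded the metric
perturbations. To our knowledge, neither such an integral for the full Einstein
equations nor the relativistic dynamical gravitoelectric response of a spinning
star has been given.

In this paper, we derive both. Our main results are Eq.~\eqref{eq:kappa} for the
coupling $\kappa$ of any polar mode and Eq.~\eqref{eq:phase} for the scattering
phase at any frequency. They are exact at first order in $\Omega$, and their only
inputs are the perturbation of the nonrotating star and the frame-dragging
function. A calculation of the nonspinning response can hence be extended to
slowly rotating stars by evaluating radial integrals, without solving further
perturbation equations. We then evaluate these integrals analytically in a PN
expansion. This gives the coupling in closed form for homogeneous stars, reveals
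a spin-tidal interaction that is missing from Eq.~\eqref{eq:SHDF}, and leads to a
quasi-universal relation that accounts for the dependence of $\kappa$ on
compactness.

We start in Sec.~\ref{sec:action} from the Einstein-Euler action and expand it to
quadratic order in the perturbation and linear order in the rotation. In
Sec.~\ref{sec:exact} we obtain the exact mode splitting and scattering phase.
Section~\ref{sec:PN} develops the PN approximation, and Sec.~\ref{sec:adapt}
translates it into changes to the effective action. We compare with known
analytical and numerical results in Sec.~\ref{sec:compare} and conclude in
Sec.~\ref{sec:conclusion}. The Appendices contain the boundary term at infinity
and the 2PN calculation.

We set $G=c=1$. The star has mass $M$, areal radius $R$, compactness $C=M/R$, and
spin $S=I\Omega$, and $m$ refers to the spin axis. Frequencies are measured at
infinity. A prime is a radial derivative, $\delta$ and $\Delta$ acting on fluid
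variables are Eulerian and Lagrangian perturbations, and $\nabla_A$ with
$A=\theta,\varphi$ is the derivative on the unit sphere. We abbreviate
$L=\ell(\ell+1)$ and $\eta=(L-2)/2$.

\section{Relativistic action for dynamical tides}
\label{sec:action}

We consider adiabatic perturbations of a uniformly rotating perfect fluid, which
may be stratified. We expand in $\Omega$ at fixed $\omega\neq0$. The results thus
apply for $|\Omega|\ll|\omega|$, outside the band of inertial modes. Variational
principles for stellar perturbations go back to
Refs.~\cite{Detweiler:1973,Friedman:1975}. We use a $3+1$ form in which the
rotational terms can be read off directly.

To first order in $\Omega$, the background metric is
\begin{equation}
 ds^2=-N^2dt^2+A^2dr^2+r^2\big[d\theta^2+\sin^2\!\theta\,(d\varphi-w\,dt)^2\big].
\end{equation}
The functions $N$ and $A$, the energy density $\epsilon$, and the pressure $p$ are
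those of the nonrotating star. We define
\begin{equation}
 \varrho=\epsilon+p,\quad \Phi=\ln N,\quad \gamma=\frac{r^2A}{N},\quad
 \varpi=\Omega-w .
\end{equation}
The frame-dragging frequency obeys~\cite{Hartle:1967he}
\begin{equation}\label{eq:Hartle}
 \left(\frac{r^4\varpi'}{NA}\right)'=16\pi r^2\gamma\varrho\,\varpi ,
\end{equation}
with $w=2S/r^3$ outside the star. The final integrands contain no derivatives of
$\varrho$, so density jumps can be treated as limits of smooth profiles.

A polar (electric-type) perturbation with $m\neq0$ is described by the real
harmonic $\Y=\sqrt2\,\mathrm{Re}(Y_{\ell m}e^{-i\omega t})$. With
$\langle\cdot\rangle$ denoting the integral over the unit sphere, it satisfies
\begin{equation}\label{eq:averages}
\begin{gathered}
 \langle\Y^2\rangle=1,\qquad \langle(\partial_t\Y)^2\rangle=\omega^2,\qquad
 \partial_t\partial_\varphi\Y=m\omega\Y,\\
 \langle\partial_t\Y\,\partial_\varphi\Y\rangle=-m\omega,\qquad
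 \langle2\cot\theta\;\Y\,\partial_\theta\Y\rangle=1 .
\end{gathered}
\end{equation}
The last relation follows by integrating by parts. For $m=0$ there is no effect
linear in spin. We impose the Regge-Wheeler gauge in the locally dragged frame,
\begin{align}\label{eq:metric}
 ds^2={}&-\tilde N^2dt^2+\tilde A^2(dr+\tilde\beta\,dt)^2\nonumber\\
 &+\tilde B^2\big[d\theta^2+\sin^2\!\theta\,(d\varphi-w\,dt)^2\big],
\end{align}
and write the metric functions and the fluid displacement as
\begin{equation}
\begin{gathered}
 \tilde N=Ne^{n\Y},\quad \tilde A=Ae^{a\Y},\quad \tilde B=re^{b\Y},\quad
 \tilde\beta=\beta\,\partial_t\Y,\\
 \xi^r=U\Y,\qquad \xi^A=\frac{V}{r^2}\nabla^A\Y .
\end{gathered}
\end{equation}
Here $n,a,b,\beta,U,V$ depend only on $r$. Rotation also excites axial
perturbations with $\ell\pm1$ and amplitudes of order
$\Omega$~\cite{Kojima:1992}. They act back on the polar sector at order
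$\Omega^2$ and can be left out.

For the metric~\eqref{eq:metric}, the extrinsic-curvature part of the
Einstein-Hilbert Lagrangian per unit radius is exactly
\begin{align}\label{eq:ADM}
 16\pi\cL_K=\bigg\langle&-\frac{\tilde A\tilde B^2}{\tilde N}
 \Big[4(\partial_\perp\!\ln\tilde A-\tilde\beta')\,\partial_\perp\!\ln\tilde B
 +2(\partial_\perp\!\ln\tilde B)^2\Big]\nonumber\\
 &+\frac{\tilde A^3(\partial_\theta\tilde\beta)^2}{2\tilde N}
 +\frac{(\tilde A^2\partial_\varphi\tilde\beta-\tilde B^2w'\sin^2\!\theta)^2}
 {2\tilde N\tilde A\sin^2\!\theta}\bigg\rangle ,
\end{align}
where $\partial_\perp=\partial_t+w\partial_\varphi-\tilde\beta\partial_r$. The
remaining three-curvature term involves neither time derivatives nor the shift.

The fluid Lagrangian $-\int d^3x\sqrt{-g}\,\epsilon$ is a functional of the
trajectories $x^i$ of the fluid elements. It contains their velocities and the
shift $N^i$ only through $v^i=dx^i/dt+N^i$. Its derivative with respect to $v^i$
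is the momentum per baryon $\mu u_i=\mu u^th_{ij}v^j$, where $\mu$ is the enthalpy
per baryon and $h_{ij}$ the spatial metric. On the background, the baryon number
$dN_b$ in a shell of thickness $dr$ obeys $\mu u^t\,dN_b=\gamma\varrho\,dr$ per
unit solid angle.

\subsection{Nonrotating stars}

For $\Omega=0$, the quadratic Lagrangian per unit radius has the form
$\cL^{(0)}=\omega^2\cT-\cV$. The potential $\cV$ is independent of $\omega$ and
$\beta$, and we will not need it inside the star. The kinetic term is
\begin{align}\label{eq:T}
 \cT={}&\frac{\gamma\varrho}{2}\left[A^2(U+\beta)^2+\frac{LV^2}{r^2}\right]
 \nonumber\\
 &+\frac{\gamma}{16\pi}\left[\frac{LA^2\beta^2}{2r^2}-4k_ak_b-2k_b^2\right],
\end{align}
with $k_a=a-(A\beta)'/A$ and $k_b=b-\beta/r$. The standard perturbation
equations~\cite{Thorne:1967,Detweiler:1985} imply $a=-n\equiv H/2$ and, with
$K\equiv2b$,
\begin{align}
 (NA\beta)'&=NA\,(H+K-16\pi\varrho V),\label{eq:E1}\\
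 K'&=\frac{H-K}{r}+\Phi'K+A^2\left(\frac{L\beta}{2r^2}+8\pi\varrho U\right),
 \label{eq:E2}\\
 H'&=K'-2\Phi'H-\frac{\omega^2A^2}{N^2}\beta,\label{eq:E3}\\
 \frac{\delta p}{\varrho}&=\frac{\omega^2V}{N^2}+\frac H2 .\label{eq:E4}
\end{align}
Equation~\eqref{eq:E2} is the Euler-Lagrange equation of $\cT$ for $\beta$.
Equation~\eqref{eq:E1} gives $k_a=-H/2-K+\Phi'\beta+16\pi\varrho V$, so that
\begin{gather}
 4(ak_b+bk_a+bk_b)=-\cG+32\pi\varrho KV,\label{eq:kab}\\
 \cG\equiv K^2+\frac{2(H+K)\beta}{r}-2\Phi'K\beta .
\end{gather}
We now apply Euler's theorem for homogeneous functions to $\cT$. The terms from
varying $\beta$ form a total derivative by Eq.~\eqref{eq:E2}. On solutions we
thus have $2\cT=\cP+(\gamma k_b\beta)'/4\pi$, where
\begin{equation}\label{eq:P}
 \cP=\gamma\varrho\left[A^2(U+\beta)U+\frac{LV^2}{r^2}-2KV\right]
 +\frac{\gamma\,\cG}{16\pi}
\end{equation}
is the relativistic analog of the density in the Newtonian mode norm.

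\subsection{Rotating stars}

We next collect the terms linear in the rotation. In Eq.~\eqref{eq:ADM} they come
from $w\partial_\varphi$ in $\partial_\perp$ and from the cross term
$-(\tilde A\tilde B^2/\tilde N)\,w'\partial_\varphi\tilde\beta$. Using
Eq.~\eqref{eq:averages}, we find
\begin{align}\label{eq:Lg}
 16\pi\cL^{(1)}_{\rm g}=m\omega\gamma\big[&4w(ak_b+bk_a+bk_b)\nonumber\\
 &-w'\beta(a+2b-n)\big].
\end{align}
For the fluid, the only effect of rotation is to add
\begin{equation}
 \delta v^i=\Omega\,\partial_\varphi\xi^i+\delta^i_\varphi\,\varpi(r+\xi^r)
\end{equation}
to $v^i$, where $\varpi$ is evaluated at the displaced position. This changes the
Lagrangian by $\int dN_b\,\mu u_i\,\delta v^i$. The first term of $\delta v^i$
gives the Doppler shift
\begin{equation}\label{eq:Ldop}
 \cL^{(1)}_{\rm D}=-m\omega\Omega\,\gamma\varrho
 \left[A^2(U+\beta)U+\frac{LV^2}{r^2}\right].
\end{equation}
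The second term gives
$(\varpi\mu u^t\tilde B^2\sin^2\!\theta)\,\partial_t\xi^\varphi$ per baryon. With
the parenthesis at its background value this is a total time derivative, so we
need the Lagrangian perturbation of the parenthesis. It follows from
$\Delta\varpi=\varpi'\xi^r$ and
\begin{equation}
\begin{aligned}
 \Delta\ln\mu&=\left(\delta p/\varrho-\Phi'U\right)\Y,\\
 \Delta\ln u^t&=-\left(n+\Phi'U\right)\Y,\\
 \Delta\ln(\tilde B^2\sin^2\!\theta)&=2\left(b+U/r\right)\Y
 +2\xi^\theta\cot\theta .
\end{aligned}
\end{equation}
The first line uses only the first law for adiabatic changes and hydrostatic
equilibrium, and so holds for any stratification. Since
$r^2\sin^2\!\theta\,\partial_t\xi^\varphi=m\omega V\Y$, we obtain
\begin{align}\label{eq:Lcor}
 \cL^{(1)}_{\rm C}=m\omega\gamma\varrho V\bigg\{\varpi'U+\varpi\bigg[&
 \frac{\delta p}{\varrho}-n+2b+\frac{V}{r^2}\nonumber\\
 &+2\Big(\frac1r-\Phi'\Big)U\bigg]\bigg\}.
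\end{align}

Below we need the sum of Eqs.~\eqref{eq:Lg}, \eqref{eq:Ldop}, and \eqref{eq:Lcor}
evaluated on a solution for the nonrotating star. Inserting Eqs.~\eqref{eq:E4}
and \eqref{eq:kab} brings it to the form
\begin{equation}\label{eq:J}
 \cL^{(1)}=-m\omega\cJ,\qquad \cJ=\Omega\,\cP-\cC,
\end{equation}
with the Coriolis density
\begin{align}\label{eq:C}
 \cC={}&\gamma\varrho V\bigg\{\varpi'U+\varpi\bigg[2\Big(\frac1r-\Phi'\Big)U
 +\frac{V}{r^2}\nonumber\\
 &\hspace{7em}+\frac{\omega^2V}{N^2}+H-K\bigg]\bigg\}\nonumber\\
 &+\frac{\gamma}{16\pi}\big[\varpi\,\cG+\varpi'\beta(H+K)\big].
\end{align}
The last line is the Coriolis effect on the gravitational field of the tide. It
extends outside the star and is absent in the Cowling approximation. Note that
$\cC$ vanishes for $\varpi=0$, as it must when the rotation is merely a change of
coordinates.

\section{Exact spin dependence of the tidal response}
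\label{sec:exact}

Consider a family of solutions of $\cL=\cL^{(0)}+\cL^{(1)}$ that depends on a
parameter $\alpha$, and choose a radius $r_0>R$. The solutions are regular at the
center and satisfy the natural boundary condition $\Delta p=0$ at the surface.
Variations of $\int_0^{r_0}\cL\,dr$ then leave only the boundary term
$\sum_yp_y\delta y$ at $r_0$, where $y\in\{n,b,\beta\}$ and
$p_y=\partial\cL/\partial y'$. Because $\cL$ is quadratic, the integral itself
equals $\frac12\sum_yp_yy$. Differentiating this equality gives the Green identity
\begin{equation}\label{eq:Green}
 \int_0^{r_0}\frac{\partial\cL}{\partial\alpha}\,dr
 =\frac12\sum_y\left(y\frac{dp_y}{d\alpha}-p_y\frac{dy}{d\alpha}\right)
 \bigg|_{r_0}.
\end{equation}
On the left, only the explicit dependence of $\cL$ on $\alpha$ is differentiated.
The spin-induced change of the interior solution has dropped out.

\subsection{Matching the spin-tidal coupling}

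The poles of the response are the quasi-normal modes. Let $\omega_0$, with
$\mathrm{Re}\,\omega_0>0$, be a simple polar mode of the nonrotating star that is
not degenerate with an axial $\ell\pm1$ mode. We write its frequency in the
rotating star as $\omega=\omega_0+m\kappa\Omega+\Order(\Omega^2)$. Since $\cL$ is
polynomial in $\omega$, Eq.~\eqref{eq:Green} also holds for complex frequencies,
with products taken without complex conjugation.

As in other perturbative treatments of quasi-normal
modes~\cite{Leung:1997,Mark:2014aja}, we continue the exterior solution to complex
$r$. Let $\Gamma$ run along the real axis from $0$ to some $r>R$ and from there to
$r+i\infty$. For outgoing waves, the right side of Eq.~\eqref{eq:Green} is
$e^{2i\omega r_0}$ times a factor of at most polynomial growth. It therefore
vanishes at the end of $\Gamma$. Taking $\alpha=\Omega$ along the family of modes
then yields
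\begin{equation}
 2\omega_0\,m\kappa\Omega\int_\Gamma\cT\,dr-m\omega_0\int_\Gamma\cJ\,dr=0 ,
\end{equation}
and hence our first main result,
\begin{equation}\label{eq:kappa}
 \kappa=1-\frac{\int_\Gamma\cC\,dr}{\Omega\int_\Gamma\cP\,dr}.
\end{equation}
The densities~\eqref{eq:P} and \eqref{eq:C} are evaluated on the mode of the
nonrotating star. Matching to the pole of Eq.~\eqref{eq:SHDF} gives
$\bar C_{SQ}=-\mathrm{Re}\,\kappa/I$, while $\mathrm{Im}\,\kappa$ gives the change
of the GW damping rate. Equation~\eqref{eq:kappa} applies equally to $f$-, $p$-,
and $g$-modes.

\subsection{The scattering phase}

At real frequencies, the response is encoded in the phase shift of a polar wave
scattered by the star~\cite{SGA,Saketh}. We define it through the Zerilli
function~\cite{Zerilli:1970},
\begin{equation}\label{eq:Z}
 Z=\frac{r(rK-\beta)}{\eta r+3M}\;\to\;
 Z_\infty\sin\!\Big(\omega r_*-\frac{\ell\pi}{2}+\delta_{\ell m}\Big),
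\end{equation}
where $r_*=r+2M\ln(r/2M-1)$. At large radii $K\to dZ/dr_*$.

Outside the star, $16\pi\cJ=\gamma[w\cG+w'\beta(H+K)]$, which does not decay in
our gauge. Using $H+K=\beta'$ from Eq.~\eqref{eq:E1}, we can separate a total
derivative,
\begin{gather}
 16\pi\cJ=2S\cX-\left[\frac{S\beta^2}{r(r-2M)}\right]',\label{eq:Jext}\\
 \cX=\frac{(r-2M)r^2K^2-2MrK\beta-(r-M)\beta^2}{r^2(r-2M)^2}.
\end{gather}
Since $rK-\beta$ is bounded, $\cX=\Order(r^{-2})$. The quantity
\begin{equation}\label{eq:calI}
 \cI=16\pi\!\int_0^R\!\cJ\,dr+\frac{S\beta(R)^2}{R(R-2M)}
 +2S\!\int_R^\infty\!\cX\,dr
\end{equation}
is therefore absolutely convergent.

We now use Eq.~\eqref{eq:Green} with $\alpha=\Omega$ at fixed $\omega$ and let
$r_0\to\infty$. After multiplication by $16\pi\Omega$, the left side tends to
$-m\omega(\cI-SK^2)$. The right side is computed in Appendix~\ref{app:boundary}
and tends to
\begin{equation}\label{eq:bdry}
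 \frac{L\eta}{4}\,\omega Z_\infty^2\,\delta^{(1)}_{\ell m}
 -\frac{m\omega S}{2}\left(K^2+3\omega^2Z^2\right),
\end{equation}
where $\delta^{(1)}_{\ell m}$ is the part of the phase linear in spin. The
oscillating terms on the two sides combine into the constant
$K^2+\omega^2Z^2\to\omega^2Z_\infty^2$. This leaves our second main result,
\begin{equation}\label{eq:phase}
 \delta_{\ell m}=\delta^{(0)}_\ell+\frac{4m}{L(L-2)}
 \left(3S\omega^2-\frac{2\,\cI}{Z_\infty^2}\right)+\Order(\Omega^2).
\end{equation}
The phase $\delta_\ell^{(0)}$, the amplitude $Z_\infty$, and the fields in $\cI$
all belong to the regular solution for the nonrotating star at the same frequency.
No assumption on $M/R$ or $\omega R$ has been made. Subtracting the real part of
the Kerr phase for the same $M$ and $S$ extends the tidal phase of
Refs.~\cite{SGA,Saketh} to linear order in spin.

\section{Post-Newtonian approximation}
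\label{sec:PN}

In this section we expand the exact results in $C\sim\omega^2R^2$. The PN orders
refer to the internal gravity of the star and not to the orbit.

\subsection{The tidal response function}

In the near zone $R<r\ll1/\omega$, an external potential $e\,r^\ell\Y$ produces
the Newtonian field
\begin{equation}\label{eq:nearzone}
 K=-2e\left[r^\ell+(2\ell-1)!!\,F_m\,r^{-\ell-1}\right],
\end{equation}
with $F_m$ normalized as in Eq.~\eqref{eq:SHDF}. Relativistic corrections multiply
each term by a series in $M/r$, $\omega^2r^2$, $mS\omega/r$, and $mS/(\omega r^3)$
that starts with $1$. The right side of Eq.~\eqref{eq:Green} is then
$(2\ell+1)!!\,e^2(dF_m/d\alpha)/8\pi$ plus powers of $r_0$. These powers are
products of $e^2r_0^{2\ell+1}$, $e^2F_m$, or $e^2F_m^2r_0^{-2\ell-1}$ with the
expansion parameters. Counting powers shows that such a product is independent of
$r_0$ only at 3PN order or beyond, where the definition of $F_m$ becomes scheme
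dependent. Denoting by $\FP$ the $r_0$-independent part of the integral, we thus
have
\begin{align}
 F_m&=F^{(0)}-\frac{8\pi m\omega}{(2\ell+1)!!\,e^2}\FP\!\int\!\cJ\,dr,\\
 \frac{dF^{(0)}}{d\omega}&=\frac{8\pi\omega}{(2\ell+1)!!\,e^2}\FP\!\int\!\cP\,dr ,
\end{align}
where $F^{(0)}$ is the response of the nonrotating star.

It is useful to split $\cJ/\Omega=(1-1/\ell)\cP+\cD$. The first term just shifts
the argument of $F^{(0)}$, so that
\begin{align}
 F_m(\omega)={}&F^{(0)}\!\Big(\omega-\frac{\ell-1}{\ell}m\Omega\Big)
 -\frac{8\pi m\omega\Omega}{(2\ell+1)!!\,e^2}\FP\!\int\!\cD\,dr,\label{eq:FD}\\
 \kappa={}&1-\frac1\ell+\frac{\int_\Gamma\cD\,dr}{\int_\Gamma\cP\,dr}.
 \label{eq:kappaD}
\end{align}
In terms of $\xi_{\rm v}=AU$, $\xi_{\rm h}=V/r$, and $\hat w=w/\Omega$,
Eqs.~\eqref{eq:P} and \eqref{eq:C} give exactly
\begin{align}\label{eq:D}
 \cD={}&\gamma\varrho\bigg\{\frac{(\xi_{\rm v}-\ell\xi_{\rm h})^2}{\ell}
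 +2\Big(1-\frac1A\Big)\xi_{\rm v}\xi_{\rm h}\nonumber\\
 &\quad+\frac{A^2U\beta-2KV}{\ell}+\hat w'UV
 +\hat w\Big(\frac{2UV}{r}+\frac{V^2}{r^2}\Big)\nonumber\\
 &\quad+(1-\hat w)V\Big[2\Phi'U-\frac{\omega^2V}{N^2}-H+K\Big]\bigg\}\nonumber\\
 &+\frac{\gamma}{16\pi}\Big[\Big(\frac1\ell-1+\hat w\Big)\cG
 +\hat w'\beta(H+K)\Big].
\end{align}
Only the first term survives in the Newtonian limit. It is nonnegative, and it
vanishes for the Kelvin displacement $V\propto r^\ell$, $U=V'$. This has two
consequences. First, the Newtonian value $\kappa=1-1/\ell$ of a homogeneous star
changes only at second order in the deviation of the eigenfunction from the
Kelvin form. Second, for a homogeneous star, $\kappa$ at a given PN order requires
the eigenfunction only at one order lower.

\subsection{Homogeneous stars}
\label{sec:homog}

We evaluate $\cD$ at 1PN order on the displacement $V=qr^\ell$, $U=V'$. This is
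the exact Newtonian solution for an incompressible homogeneous star at every
frequency. For later use we keep the mass density $\rho(r)$ general.
Equations~\eqref{eq:Hartle}, \eqref{eq:E1}, and \eqref{eq:E2} give at leading order
\begin{equation}\label{eq:Newtfields}
\begin{aligned}
 H=K&=2\ell q\,\cM_\ell\,r^{-\ell-1}-2e\,r^\ell,\\
 \beta&=-4q\,\cM_\ell\,r^{-\ell}-\frac{4e}{\ell+1}r^{\ell+1},\\
 \hat w&=\frac{4\cM_2}{3r^3}+\frac{16\pi}{3}\int_r^R\!\rho\,s\,ds ,
\end{aligned}
\end{equation}
where $\cM_\ell(r)=4\pi\int_0^r\rho\,s^{2\ell}ds$, so that $\cM_1$ is the enclosed
mass. At this order $\cG=K^2+4K\beta/r$ and $1-1/A=r\Phi'=\cM_1/r$. The terms in
the last line of Eq.~\eqref{eq:D} that contain $\hat w$ are of 2PN order. We define
\begin{equation}
 c_0=\ell(2\ell+1)\!\int_0^R\!\rho\,r^{2\ell}dr,\qquad
 c_2=\int_0^R\!\rho\,r^{2\ell+2}dr ,
\end{equation}
such that $\int\cP\,dr=c_0q^2$ at leading order. Integration by parts gives
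\begin{equation}
\begin{aligned}
 \int_0^\infty\!\cM_\ell^2\,r^{-2\ell}dr
 &=\frac{8\pi}{2\ell-1}\int_0^R\!\rho\,r\cM_\ell\,dr,\\
 \FP\!\int\! r\cM_\ell\,dr&=-2\pi c_2 ,
\end{aligned}
\end{equation}
and the terms proportional to $e^2$ have no finite part. We arrive at
\begin{align}
 \FP\!\int\!\cD\,dr={}&(d_\ell-\omega^2c_2)\,q^2
 +\Big(1-\frac{L-4}{\ell+1}\Big)c_2\,qe,\label{eq:D1PN}\\
 d_\ell={}&\int_0^R\!\rho\,\Big\{\big[\ell r\hat w'+(2\ell+1)\hat w\big]r^{2\ell}
 +4\ell\cM_1r^{2\ell-1}\nonumber\\
 &\qquad\quad-\frac{2(\ell^2-\ell+4)}{2\ell-1}\,r\cM_\ell\Big\}\,dr .
 \label{eq:dl}
\end{align}

For constant density, the Newtonian surface condition reads
$e=(\omega^2-\omega_0^2)q$ with
$\omega_0^2=2\ell(\ell-1)M/[(2\ell+1)R^3]$. It leads to
$F^{(0)}=4\pi c_0/[(2\ell+1)!!\,(\omega_0^2-\omega^2)]$ and turns
Eq.~\eqref{eq:D1PN} into
\begin{equation}
 \frac{\FP\!\int\!\cD\,dr}{e^2}
 =\frac{d_\ell-\omega_0^2c_2}{(\omega_0^2-\omega^2)^2}
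 +\frac{L-4}{\ell+1}\,\frac{c_2}{\omega_0^2-\omega^2}.
\end{equation}
In Eq.~\eqref{eq:FD}, the double pole shifts the resonance and the simple pole
changes its strength. At linear order in spin and through 1PN order, the response
is therefore
\begin{equation}\label{eq:F1PN}
 F_m(\omega)=\big(1-2\sigma_\ell\,m\Omega\,\omega R^2\big)\,
 F^{(0)}(\omega-m\kappa_\ell\Omega).
\end{equation}
With $\hat w=C(2-6r^2/5R^2)$, the two coefficients are
\begin{align}
 \kappa_\ell&=\frac{\ell-1}{\ell}\left[1+
 \frac{4(11\ell^2+35\ell+36)\,C}{5(2\ell-1)(2\ell+1)(2\ell+3)}\right],
 \label{eq:kappa1PN}\\
 \sigma_\ell&=\frac{L-4}{L(2\ell+3)}.\label{eq:sigma}
\end{align}
In particular, $\kappa_3=2/3+128C/315$, $\sigma_2=1/21$, and $\sigma_3=2/27$. For
the quadrupole we go one order further in Appendix~\ref{app:2PN} and find
\begin{align}
 \mathrm{Re}\,\kappa_2&=\frac12+\frac47C+\frac{4096}{11025}C^2+\Order(C^3),
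 \label{eq:kappa2PN}\\
 \omega_0^2&=\frac{4M}{5R^3}\left[1+\frac{8}{35}C+\Order(C^2)\right].
 \label{eq:omega1PN}
\end{align}

\subsection{Universality of the coupling}

The $f$-modes of NSs are nearly incompressible, which underlies several
quasi-universal relations~\cite{Chan:2014kua}. This motivates using the Kelvin
displacement for inhomogeneous stars as well. In contrast to the preceding
results, this step is an approximation. Its error in $\kappa$ is quadratic in the
deviation from the true eigenfunction at Newtonian order and linear at 1PN order.
For $\ell=2$, Eqs.~\eqref{eq:Newtfields} and \eqref{eq:dl} give
\begin{equation}\label{eq:functional}
 \kappa_2-\frac12\approx
 \frac{\int\big(\frac43\cM_2/r+8\cM_1r-\omega_0^2r^4\big)\,d\cM_1}
 {10\int r^2\,d\cM_1}.
\end{equation}
In the same approximation,
$\omega_0^2\approx\frac45\int(\cM_1/r)\,d\cM_1/\int r^2d\cM_1$~\cite{Chandra:1964}.

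We now ask how these expressions depend on the density profile, following the
stationarity arguments made for the I-Love relation in Ref.~\cite{Chan:2015iou}.
Start from a homogeneous star with $M=R=1$, move each mass shell by a small
distance $\zeta(r)$, and let $z=\int r\zeta\,d\cM_1$. The denominator of
Eq.~\eqref{eq:functional} changes by the fraction $10z/3$, and $\omega_0^2$ by the
fraction $-5z$. The numerator has the value $24/7$ and changes by
\begin{equation}
 \int\!\Big(4r-\frac{24}{5}r^3+8r^3-\frac{16}{5}r^3\Big)\zeta\,d\cM_1
 +\frac{12}{7}z=\frac{40}{7}z .
\end{equation}
The terms in $r^3$ cancel, and hence
$\delta\ln(\kappa_2-\frac12)=-5z/3=\frac13\,\delta\ln\omega_0^2$. Within this
approximation, $(\kappa_2-\frac12)/(M\omega_0)^{2/3}$ is stationary under
\emph{arbitrary} changes of the density profile.

This singles out $M\omega_0$ as the variable in which the homogeneous result
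should carry over to other stars. We define
\begin{equation}
 y_\ell=\left[\frac{(2\ell+1)M^2\omega_{0}^2}{2\ell(\ell-1)}\right]^{1/3},
\end{equation}
using the $f$-mode frequency of multipole order $\ell$. Eliminating $C$ between
Eqs.~\eqref{eq:kappa2PN} and \eqref{eq:omega1PN}, and proceeding by analogy for the
octupole, we obtain
\begin{equation}\label{eq:universal}
\begin{aligned}
 \kappa_2&\approx\frac12+\frac47\,y_2+\frac{3616}{11025}\,y_2^2,\\
 \kappa_3&\approx\frac23+\frac{128}{315}\,y_3 .
\end{aligned}
\end{equation}
We test these relations in Sec.~\ref{sec:numerics}.

\section{Adapting the effective action}
\label{sec:adapt}

Our results imply two changes to the model of Ref.~\cite{SHDF}. The first is the
value of the coupling $\bar C_{SQ}=-\kappa/I$, or equivalently of the frequency
shift $\Delta\omega_0=\ell\kappa_\ell\Omega$ that enters the effective Love number.
For a given equation of state it follows from Eq.~\eqref{eq:kappa}. For data
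analysis one can use Eq.~\eqref{eq:universal}, which introduces no new parameter.
The $1.35M_\odot$ MS1b and SLy stars of Ref.~\cite{SHDF} have
$M\omega_0=0.05836$ and $0.07934$. For them, Eq.~\eqref{eq:universal} gives
$\Delta\omega_0\approx1.20\,\Omega$ and $1.25\,\Omega$ in place of $1.5\,\Omega$.

The second change concerns the form of the action. The residues of
Eq.~\eqref{eq:SHDF} are independent of spin for any value of $\bar C_{SQ}$, whereas
those of Eq.~\eqref{eq:F1PN} are not. A single Coriolis term thus cannot reproduce
the 1PN response. In Newtonian gravity, the spin can alter the mode strengths of a
compressible star~\cite{Pnigouras:2022zpx}. The effect found here is relativistic
and occurs even for an incompressible star. It is reproduced by replacing the
tidal moment $E_m$ in the coupling $-\frac12E_{ij}Q^{ij}$ by
$(1-i\sigma_2R^2m\Omega\,\partial_\tau)E_m$, where $\tau$ is the proper time,
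since this factor enters $F_m$ twice. In tensor form, the new interaction is
\begin{equation}\label{eq:newterm}
 L_{SQE}=-\sigma_2R^2\,\Omega^{ki}Q^{ij}\dot E^{jk},\qquad
 \Omega^{ij}=\epsilon_{ijk}\Omega^k ,
\end{equation}
which holds for any orientation of the spin. It is formally of the same PN order
as the frame-dragging correction to $\kappa$, but its coefficient is small. For a
homogeneous star it changes the residue at the positive-frequency pole by the
fraction $-(8/105)\,C\,m\Omega/\omega_0$. For such stars, this quantifies why the
one-term model works well once $\kappa$ has the correct value.

\section{Comparisons to known results}
\label{sec:compare}

\subsection{Analytical limits}

In the Newtonian limit, Eq.~\eqref{eq:kappa} becomes Ledoux's
formula~\cite{Ledoux},
\begin{equation}
 \kappa=1-\frac{\int\rho r^2(2\xi_{\rm v}\xi_{\rm h}+\xi_{\rm h}^2)\,dr}
 {\int\rho r^2(\xi_{\rm v}^2+L\xi_{\rm h}^2)\,dr}.
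\end{equation}
For a barotropic star with $H=K=\beta=0$, it reduces after integration by parts to
the Cowling result, Eq.~(20) of Ref.~\cite{YK}. These limits test the fluid terms.

The gravitational terms and the boundary term can be tested against the Kerr
spacetime. The contribution of order $S\omega^2$ to the phase is independent of the
internal structure, and follows from Eq.~\eqref{eq:phase} for $M,R\to0$. In this
limit $Z=Z_\infty\,\omega r\,j_\ell(\omega r)$, $K=Z'+LZ/2r$, and
$\beta=rK-\eta Z$. We find
$\int\cX dr=\eta(\eta+4)\int Z^2r^{-3}dr=\eta(\eta+4)\,\omega^2Z_\infty^2/2L$, and
therefore
\begin{equation}\label{eq:Born}
 \delta^{(1)}_{\ell m}=-\frac{2mS\omega^2}{L}\left[1-\frac{12}{L(L-2)}\right].
\end{equation}

For comparison, the spin adds $4mS\omega/r^3+72mS/(L\omega r^5)$ to the potential
for \emph{axial} perturbations of Kerr at leading order in
$M$~\cite{Pani:2013pma}. The Born approximation, with
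$\int_0^\infty j_\ell^2\,dx/x=1/2L$ and
$\int_0^\infty j_\ell^2\,dx/x^3=1/[3L(L-2)]$, then gives Eq.~\eqref{eq:Born} with
the opposite sign of the second term in the bracket. The polar phase exceeds the
axial one by $\arctan(12M\omega/\mathsf C)$, where $\mathsf C$ is the real part of
the Teukolsky-Starobinsky constant~\cite{Dolan:2008kf}. Its expansion
$\mathsf C=(L-2)(L-4m\omega S/M)+\Order(S^2)$ yields the spin-dependent difference
$48mS\omega^2/[L^2(L-2)]$. Adding it to the axial phase reproduces
Eq.~\eqref{eq:Born} for all $\ell$.

\subsection{Numerical mode frequencies}
\label{sec:numerics}

\begin{table}
\caption{\emph{Spin-tidal coupling $\kappa$ for the $f$-modes of relativistic
polytropes.} The frequencies $\omega_0$, in units of $(M/R^3)^{1/2}$, and the
numerical values of $\kappa$ are the results without the Cowling approximation in
Tables 1--4 of Ref.~\cite{YK}. The next column is Eq.~\eqref{eq:universal}
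evaluated at these frequencies.}
\label{tab:compare}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$\ell$ & index & $C$ & $\omega_0$ & numerical & Eq.~\eqref{eq:universal}
 & Ref.~\cite{SHDF}\\
\hline
2 & 1.0 & 0.1 & 1.21 & 0.577 & 0.575 & 0.750\\
2 & 1.0 & 0.2 & 1.17 & 0.670 & 0.655 & 0.750\\
2 & 1.5 & 0.1 & 1.43 & 0.591 & 0.584 & 0.750\\
2 & 1.5 & 0.2 & 1.36 & 0.698 & 0.674 & 0.750\\
\hline
3 & 1.0 & 0.1 & 1.62 & 0.720 & 0.713 & 0.833\\
3 & 1.0 & 0.2 & 1.52 & 0.780 & 0.756 & 0.833\\
3 & 1.5 & 0.1 & 1.83 & 0.729 & 0.717 & 0.833\\
3 & 1.5 & 0.2 & 1.68 & 0.795 & 0.763 & 0.833
\end{tabular}
\end{ruledtabular}
\end{table}

Table~\ref{tab:compare} compares Eq.~\eqref{eq:universal} with published solutions
of the full perturbation equations for slowly rotating stars. The deviations are
$0.4$--$3.4\%$ for the quadrupole and $0.9$--$4.1\%$ for the octupole. The constant
values of Ref.~\cite{SHDF} deviate by $7$--$30\%$ and $5$--$16\%$. Our values are
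always slightly low, and more so for softer and more compact stars. This is
consistent with having omitted the nonnegative first term of Eq.~\eqref{eq:D} at
Newtonian order and the higher PN orders.

The fit in Eq.~(4) of Ref.~\cite{Kruger:2019zuz}, designed for rapid rotation, has
initial slopes corresponding to $\kappa_2\approx0.61$ on the counter-rotating
branch and $0.69$ on the co-rotating branch, independent of compactness.
Equation~\eqref{eq:kappa} shows that the two slopes are equal for slow rotation. It
can be used to fix the linear term of such fits.

\section{Conclusions}
\label{sec:conclusion}

We have derived the dynamical gravitoelectric tidal response of a relativistic
perfect-fluid star at linear order in spin. The scattering
phase~\eqref{eq:phase} and the mode splitting~\eqref{eq:kappa} are exact in
compactness and frequency, and they require only the nonrotating solution. They
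replace the fitted Coriolis coupling of current waveform models by an integral,
and they extend the relativistic response of nonrotating stars to spinning ones.

For homogeneous stars, we obtained the quadrupolar coupling through 2PN order and
showed that the effective action needs the additional
interaction~\eqref{eq:newterm} at 1PN order. For other stars, the approximate
relation~\eqref{eq:universal} agrees with published relativistic frequency shifts
to a few percent.

Several tasks remain. We have not evaluated the exact integrals numerically for
realistic equations of state, nor tested the resulting waveforms against
simulations. Converting Eq.~\eqref{eq:phase} into a renormalized worldline response
at 3PN order and beyond requires spin corrections to the matching of
Ref.~\cite{Saketh}. Finally, terms quadratic in spin, inertial modes, and an
elastic crust lie outside our treatment. The first of these matters for the rapid
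anti-aligned spins that bring the $f$-mode resonance well into the inspiral.

\appendix

\section{Boundary term at infinity}
\label{app:boundary}

Here we derive Eq.~\eqref{eq:bdry}. After integration by parts, the
three-curvature term in the Lagrangian $16\pi\cL$ is the angular integral of
\begin{multline}
 2\tilde N\tilde A+2\nabla(\tilde N\tilde A)\!\cdot\!\nabla\ln\tilde B
 +2\nabla\tilde N\!\cdot\!\nabla\tilde A\\
 +\big(4\tilde N'\tilde B\tilde B'+2\tilde N\tilde B'^2\big)/\tilde A .
\end{multline}
Outside the star we have $NA=1$. With $D=r(r-2M)$, $\Phi'=M/D$, and $s=n-a+2b$,
the quadratic part is
\begin{align}
 -16\pi\cV={}&s^2+(n+a)^2+2L\big[(n+a)b+na\big]\nonumber\\
 &+4s\big[(r-2M)n'+(r-M)b'\big]\nonumber\\
 &+D\,(4n'b'+2b'^2).
\end{align}
Together with Eqs.~\eqref{eq:T} and \eqref{eq:Lg}, this gives the momenta
$P_y=4\pi p_y$,
\begin{equation}
\begin{aligned}
 P_n&=(r-2M)s+Db',\\
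 P_b&=(r-M)s+D(n'+b'),\\
 P_\beta&=\omega^2\gamma k_b+\pi_\beta,\qquad \pi_\beta=-m\omega\gamma wb .
\end{aligned}
\end{equation}
The symbols $\pi_y$ denote terms explicitly linear in $S$.

Three field equations are algebraic constraints on these variables. The equation
for $\beta$ gives
\begin{equation}\label{eq:Pn}
\begin{aligned}
 P_n&=(r-2M)n+(r-M)b+\tfrac14L\beta+\pi_n,\\
 \pi_n&=\frac{m}{4\omega}\big(Lw\beta+Dw's\big).
\end{aligned}
\end{equation}
The $rA$ Einstein equation is the momentum constraint on surfaces of constant $r$.
It states that the radial momenta, contracted with the change of the fields under
the angular diffeomorphism $\zeta^A=\nabla^A\Y$, integrate to zero. This
diffeomorphism changes $\ln\tilde N$ by $\zeta\cdot\nabla\ln\tilde N$,
$\ln\tilde B$ by $\zeta\cdot\nabla\ln\tilde B-L\Y/2$, and the angular
frame-dragging vector $w^A=w\delta^A_\varphi$ by
$-(\partial_t+w\partial_\varphi)\zeta^A$. Reading off the momentum conjugate to
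$w^A$ from the last line of Eq.~\eqref{eq:ADM}, we find
\begin{equation}\label{eq:Pb}
\begin{aligned}
 P_b&=2(r-2M)n+2(r-M)b+\tfrac12\omega^2\gamma\beta+\pi_b,\\
 \pi_b&=m\omega\big(12Sb/L-\tfrac12\gamma w\beta\big).
\end{aligned}
\end{equation}
For $S=0$, Eqs.~\eqref{eq:Pn} and \eqref{eq:Pb} are Eqs.~\eqref{eq:E2} and
\eqref{eq:E3}. The equation for $a$ then determines $n=\bar n+n_S$, with
\begin{align}
 (\eta r+3M)\,\bar n&=\omega^2\gamma\Big(rb-\frac\beta2\Big)-\eta rb
 -\frac{M\,W}{r-2M},\label{eq:nbar}\\
 \Big(\eta+\frac{3M}{r}\Big)n_S&=\frac{\pi_b}{r}+\Phi'\pi_n
 -m\omega\gamma\Big[w(k_b+b)-\frac{w'\beta}{4}\Big],\label{eq:nS}
\end{align}
where $W=(r-3M)b-L\beta/4$. The equation for $n$ becomes
\begin{equation}\label{eq:betaprime}
 \beta'=2(a+b)+\big(m\omega\gamma w'\beta-4\pi_n'\big)/L ,
\end{equation}
and the equation for $b$ gives $a=-n$, as in the nonrotating case.

At large $r$, the functions $Z$ and $K$ are bounded, and
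\begin{equation}\label{eq:asym}
 \beta\simeq rK,\qquad n\simeq\tfrac12\omega^2rZ,\qquad
 n'\simeq\tfrac12\omega^2\beta .
\end{equation}
The terms of order $1/r$ in the spin correction to Eq.~\eqref{eq:betaprime}
therefore cancel. Moreover $n_S=\Order(1/r)$, and $a$ drops out of $rK'-\beta'$.
It follows that the spin terms in the equations for $Z'$ and $K'$ are
$\Order(r^{-2})$. They are integrable, so the asymptotic form~\eqref{eq:Z} and the
relation $K\to dZ/dr_*$ continue to hold for the rotating star.

Let $\delta$ now denote the part of a solution that is linear in spin. The right
side of Eq.~\eqref{eq:Green}, multiplied by $16\pi\Omega$, equals $2\mathcal B$
with $\mathcal B=\sum_y(y\,\delta P_y-P_y\,\delta y)$. Inserting the momenta gives
\begin{equation}
\begin{aligned}
 \mathcal B={}&W\delta n-n\,\delta W
 +\tfrac12\omega^2\gamma\,(\beta\,\delta b-b\,\delta\beta)\\
 &+n\pi_n+b\pi_b+\beta\pi_\beta .
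\end{aligned}
\end{equation}
When $n$ is eliminated by Eq.~\eqref{eq:nbar}, the terms in $\omega^2\gamma$ cancel
and we are left with
\begin{equation}
 \mathcal B=\frac{L\eta}{8}(K\delta Z-Z\delta K)+Wn_S
 +n\pi_n+b\pi_b+\beta\pi_\beta .
\end{equation}
Using Eq.~\eqref{eq:asym}, $W\simeq-\eta rK/2$, and $k_b+b=\Order(1/r)$, the
individual terms tend to
\begin{equation}
\begin{aligned}
 K\delta Z-Z\delta K&\to\omega Z_\infty^2\,\delta^{(1)}_{\ell m},\\
 Wn_S+b\pi_b&\to\tfrac34m\omega SK^2,\\
 n\pi_n&\to-\tfrac34m\omega^3SZ^2,\\
 \beta\pi_\beta&\to-m\omega SK^2 .
\end{aligned}
\end{equation}
Note that $\pi_b$ cancels in the second line. Adding the terms gives
Eq.~\eqref{eq:bdry}.

\section{The quadrupolar coupling at second post-Newtonian order}
\label{app:2PN}

We consider an incompressible star of constant $\epsilon=3C/4\pi$ in units with
$R=1$. The background is $A=(1-2Cr^2)^{-1/2}$,
$N=\frac32\sqrt{1-2C}-1/(2A)$, and $\varrho=\epsilon\sqrt{1-2C}/N$. To the order
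needed, $\gamma\varrho=\epsilon r^2(1+2C)$, $\Phi'=Cr+C^2r(3+r^2)/2$, and
Eq.~\eqref{eq:Hartle} gives
\begin{equation}
 \hat w=C\Big(2-\frac65r^2\Big)
 +C^2\Big(\frac{3}{10}+\frac95r^2-\frac{99}{70}r^4\Big).
\end{equation}

The radial Euler equation and the condition of incompressibility read
\begin{gather}
 A^2(U+\beta)=N^2\big(V/N^2\big)',\\
 \frac{(r^2AU)'}{r^2A}-\frac{6V}{r^2}+\frac H2+K=0 .
\end{gather}
Together with Eqs.~\eqref{eq:E1}--\eqref{eq:E3}, they have the regular interior
solution
\begin{equation}
\begin{aligned}
 V&=r^2+\tfrac{26}{35}Cr^4,\qquad U=2r-\tfrac{22}{35}Cr^3,\\
 K&=\tfrac{12}{5}Cr^2+C^2\big(k_2r^2+\tfrac{228}{175}r^4\big),\\
 H&=K-\tfrac{18}{25}C^2r^4,\\
 \beta&=-\tfrac{12}{5}Cr^3
 +C^2\big[\big(\tfrac23k_2-2\big)r^3+\tfrac{216}{175}r^5\big],
\end{aligned}
\end{equation}
where $k_2$ is a constant. The decaying exterior solution in the near zone is
\begin{equation}
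\begin{aligned}
 K&=k_e\,r^{-3}\Big(1+\frac{5C}{2r}+\frac{\omega^2r^2}{2}\Big),\\
 H&=k_e\,r^{-3}\Big(1+\frac{3C}{r}-\frac{\omega^2r^2}{2}\Big),\\
 \beta&=-k_e\,r^{-2}\Big(1+\frac{11C}{6r}-\frac{\omega^2r^2}{6}\Big).
\end{aligned}
\end{equation}
We may use $\omega^2=4C/5$ in these correction terms. Continuity of $K$ and $\beta$
at $r=1$ fixes
\begin{equation}
 k_2=\frac{246}{175},\qquad k_e=\frac{12}{5}C-\frac{744}{175}C^2 ,
\end{equation}
and $H$ is then continuous as well. The surface condition $\Delta p=0$ reads
$\omega^2V/N^2+H/2=\Phi'U$ and gives Eq.~\eqref{eq:omega1PN}.

With this solution, the expression in braces in Eq.~\eqref{eq:D} equals
\begin{equation}
 C\Big(10r^2-\frac{42}{5}r^4\Big)
 +C^2\Big(\frac32r^2+\frac{3001}{175}r^4-\frac{7141}{490}r^6\Big).
\end{equation}
Its contribution to $\int\cD\,dr$ is
$\epsilon\big(\frac45C+\frac{30104}{11025}C^2\big)$. The gravitational density is
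\begin{equation}
 \gamma\,\cG=C^2r^6\Big(-\frac{432}{25}+\frac{10440r^2-37512}{875}C\Big)
\end{equation}
inside the star, and
\begin{equation}
 \gamma\,\cG=k_e^2r^{-4}\Big(-3-\frac{52C}{3r}+\frac53\omega^2r^2\Big)
\end{equation}
outside. The exterior integral converges in the near zone at this order. The wave
zone first contributes at relative order $(\omega R)^3$, which gives an imaginary
2.5PN term in $\kappa$. We obtain
\begin{align}
 \frac{1}{16\pi}\int\gamma\,\cG\,dr
 &=-\epsilon\Big(\frac{24}{35}C+\frac{512}{3675}C^2\Big),\\
 \frac{1}{16\pi}\int\gamma\big[\hat w\,\cG+\hat w'\beta(H+K)\big]dr
 &=\frac{8}{35}\,\epsilon\,C^2 .
\end{align}
The first of these enters $\cD$ with the factor $-1/2$. Altogether,
\begin{align}
 \int\cD\,dr&=\epsilon\Big(\frac87C+\frac{33392}{11025}C^2\Big),\\
 \int\cP\,dr&=2\epsilon\,(1+2C),
\end{align}
and inserting these into Eq.~\eqref{eq:kappaD} gives Eq.~\eqref{eq:kappa2PN}.

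\begin{thebibliography}{99}
\bibitem{Flanagan:2007ix} \'E.~\'E. Flanagan and T. Hinderer, Phys. Rev. D
\textbf{77}, 021502 (2008).
\bibitem{GW170817} B.~P. Abbott \emph{et al.}, Phys. Rev. Lett. \textbf{119},
161101 (2017).
\bibitem{Lai:1993di} D. Lai, Mon. Not. R. Astron. Soc. \textbf{270}, 611 (1994).
\bibitem{Steinhoff:2016rfi} J. Steinhoff, T. Hinderer, A. Buonanno, and
A. Taracchini, Phys. Rev. D \textbf{94}, 104028 (2016).
\bibitem{Ho:1998hq} W.~C.~G. Ho and D. Lai, Mon. Not. R. Astron. Soc.
\textbf{308}, 153 (1999).
\bibitem{Ma:2020rak} S. Ma, H. Yu, and Y. Chen, Phys. Rev. D \textbf{101}, 123020
(2020).
\bibitem{Yu:2024uxt} H. Yu, P. Arras, and N.~N. Weinberg, Phys. Rev. D
\textbf{110}, 024039 (2024).
\bibitem{SHDF} J. Steinhoff, T. Hinderer, T. Dietrich, and F. Foucart,
arXiv:2103.06100.
\bibitem{Doneva:2013zqa} D.~D. Doneva, E. Gaertig, K.~D. Kokkotas, and
C. Kr\"uger, Phys. Rev. D \textbf{88}, 044052 (2013).
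\bibitem{Haberland:2025luz} M. Haberland, A. Buonanno, and J. Steinhoff,
arXiv:2503.18934.
\bibitem{Chakrabarti:2013lua} S. Chakrabarti, T. Delsate, and J. Steinhoff,
arXiv:1304.2228.
\bibitem{Pitre:2023xsr} T. Pitre and E. Poisson, arXiv:2311.04075.
\bibitem{Hegade:2024agt} A. Hegade K.~R., J.~L. Ripley, and N. Yunes, Phys. Rev. D
\textbf{109}, 104064 (2024).
\bibitem{Hegade:2025qwj} A. Hegade K.~R., K.~J. Kwon, T. Venumadhav, H. Yu, and
N. Yunes, arXiv:2507.10693.
\bibitem{Apostolidis} T. Apostolidis, V. De Luca, L. Gualtieri, T. Katagiri,
P. Pani, and L. Santoni, arXiv:2606.19446.
\bibitem{SGA} M.~V.~S. Saketh, S. Ghosh, and N. Andersson, arXiv:2606.14405.
\bibitem{Saketh} M.~V.~S. Saketh, R. Patil, G. Martin, N. Andersson, S. Ghosh, and
J. Steinhoff, arXiv:2611.14077.
\bibitem{Gao} Y. Gao and J. Steinhoff, arXiv:2611.14243.
\bibitem{Pnigouras:2022zpx} P. Pnigouras, F. Gittins, A. Nanda, N. Andersson, and
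D.~I. Jones, arXiv:2205.07577.
\bibitem{Landry:2015zfa} P. Landry and E. Poisson, Phys. Rev. D \textbf{91},
104018 (2015).
\bibitem{Pani:2015nua} P. Pani, L. Gualtieri, and V. Ferrari, arXiv:1509.02171.
\bibitem{Cutler:1992} C. Cutler and L. Lindblom, Astrophys. J. \textbf{385}, 630
(1992).
\bibitem{Kojima:1992} Y. Kojima, Phys. Rev. D \textbf{46}, 4289 (1992).
\bibitem{Kojima:1993} Y. Kojima, Astrophys. J. \textbf{414}, 247 (1993).
\bibitem{Kruger:2019zuz} C.~J. Kr\"uger and K.~D. Kokkotas, arXiv:1910.08370.
\bibitem{Higherm} \emph{Higher-$m$ $f$-mode oscillations of rapidly rotating
neutron stars in full general relativity}, arXiv:2612.28737.
\bibitem{YK} S. Yoshida and Y. Kojima, arXiv:gr-qc/9705081.
\bibitem{Ledoux} P. Ledoux, Astrophys. J. \textbf{114}, 373 (1951).
\bibitem{Detweiler:1973} S.~L. Detweiler and J.~R. Ipser, Astrophys. J.
\textbf{185}, 685 (1973).
\bibitem{Friedman:1975} J.~L. Friedman and B.~F. Schutz, Astrophys. J.
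\textbf{200}, 204 (1975).
\bibitem{Hartle:1967he} J.~B. Hartle, Astrophys. J. \textbf{150}, 1005 (1967).
\bibitem{Thorne:1967} K.~S. Thorne and A. Campolattaro, Astrophys. J.
\textbf{149}, 591 (1967).
\bibitem{Detweiler:1985} S. Detweiler and L. Lindblom, Astrophys. J. \textbf{292},
12 (1985).
\bibitem{Leung:1997} P.~T. Leung, Y.~T. Liu, W.-M. Suen, C.~Y. Tam, and K. Young,
Phys. Rev. Lett. \textbf{78}, 2894 (1997).
\bibitem{Mark:2014aja} Z. Mark, H. Yang, A. Zimmerman, and Y. Chen, Phys. Rev. D
\textbf{91}, 044025 (2015).
\bibitem{Zerilli:1970} F.~J. Zerilli, Phys. Rev. D \textbf{2}, 2141 (1970).
\bibitem{Chan:2014kua} T.~K. Chan, Y.-H. Sham, P.~T. Leung, and L.-M. Lin,
arXiv:1408.3789.
\bibitem{Chandra:1964} S. Chandrasekhar, Astrophys. J. \textbf{139}, 664 (1964).
\bibitem{Chan:2015iou} T.~K. Chan, A.~P.~O. Chan, and P.~T. Leung, Phys. Rev. D
\textbf{93}, 024033 (2016).
\bibitem{Pani:2013pma} P. Pani, arXiv:1305.6759.
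\bibitem{Dolan:2008kf} S.~R. Dolan, arXiv:0801.3805.
\end{thebibliography}

\end{document}
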